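# The fluctuation theorem without uniform hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary fluctuation theorem is extended from reversible Anosov maps to every reversible $C^2$ map with an ergodic SRB distribution that has no zero Lyapunov exponent and is homoclinically related to its time reversal. No mixing rate, specification property or dominated splitting is assumed. Observations must begin and end in a fixed Pesin block, whose probability can be taken arbitrarily close to one. On surfaces, smoothness, reversibility, transitivity and a positive exponent on a set of positive area suffice. An example shows that the condition on the end points cannot be dropped.

## 1. The chaotic hypothesis and its role

The fluctuation relation compares, in a stationary state, the probabilities of opposite values of the entropy production. It was found in simulations [ECM] and proved for reversible Anosov maps [GC, Ru]. In Gallavotti's book it is the main consequence of the chaotic hypothesis, by which a chaotic system is treated as an Anosov one [Ga, Secs. 2.7, 4.6]. Chaotic systems are often not uniformly hyperbolic, so it matters how much of the hypothesis is needed.

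The theorem has been extended to Anosov flows [Ge], to expansive maps with specification [MV], to weak Gibbs measures [CJPS] and to the weakly forced Lorentz gas [DRZ]. Each extension keeps a uniform hypothesis, or uses the uniform hyperbolicity of a specific model. The transient identity of [ES] needs no chaos, but it concerns the initial distribution and not the stationary one.

For nonuniformly hyperbolic systems, large deviation laws near the mean are known under exponential recurrence assumptions [RY, MN, BCS2]. There are also upper and lower bounds obtained from Pesin theory [YC]. To my knowledge there is no stationary fluctuation theorem for general hyperbolic SRB distributions.

One is proved here, over the whole range of the rate function. It follows a proposal made in [BGGZ] for unbounded potentials, see also [Ga, Sec. 5.8]: observations should start and stop away from the singular configurations. Here that role is played by the points where hyperbolicity is too weak.

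## 2. Regular points and timed observations

Let $S$ be a $C^2$ diffeomorphism of a compact Riemannian manifold $M$ without boundary. A time reversal is a smooth isometry $I$ with $I^2=1$ and $IS=S^{-1}I$. Put
$$\sigma(x)=-\log|\det D_xS|,\qquad \sigma_\tau=\sum_{k=0}^{\tau-1}\sigma\circ S^k .$$
For an ergodic probability $\nu$, let $h(\nu)$ be its entropy, $\lambda_+(\nu)$ the sum of its positive exponents, and $\chi(\nu)$ the smallest modulus of its exponents.

Throughout, $\mu$ is an ergodic SRB distribution: it has a positive exponent, and its conditional distributions on unstable manifolds are absolutely continuous. It is assumed that $\chi(\mu)>0$, and $\sigma_+=\int\sigma\,d\mu$. Fix $0<\chi<\chi(\mu)$. Fix also $0<\varepsilon\le\chi/8$, small enough for the standard facts of Appendix A.

**Definition 1** (Pesin blocks). *Given a splitting $T_xM=E^s\oplus E^u$, transported along the orbit and with projections $P^s,P^u$, let*
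$$L(x)=\sup_{j\ge0}e^{\chi j}\max\big(\|D_xS^jP^s\|,\|D_xS^{-j}P^u\|\big).$$
*For $\ell\ge1$, the block $\Lambda_\ell=\Lambda_\ell(\chi)$ is the set of $x$ admitting a splitting with $L(S^kx)\le\ell e^{\varepsilon|k|}$ for all $k\in\mathbb Z$. Set*
$$\Omega^\ell_\tau=\Lambda_\ell\cap S^{-\tau}\Lambda_\ell,\qquad \mathcal A_\ell=\operatorname{supp}(\mu|_{\Lambda_\ell}).$$

The blocks are compact and $I\Lambda_\ell=\Lambda_\ell$. If $\chi(\nu)>\chi$ then $\nu(\Lambda_\ell)\to1$ as $\ell\to\infty$ [BP]. Hence $\mu(\Omega^\ell_\tau)\to1$, uniformly in $\tau$.

**Definition 2** (Homoclinic relation, [BCS1, Sec. 2]). *Two ergodic hyperbolic distributions are related, $\nu\sim\nu'$, if $W^u(x)$ meets $W^s(y)$ transversally for all $x$ in a set of positive $\nu$-measure and all $y$ in a set of positive $\nu'$-measure, and the same holds with $\nu,\nu'$ exchanged.*

This is an equivalence relation [BCS1].

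Orbit segments are compared through the distance
$$d_\tau(x,y)=\max_{0\le k\le\tau}e^{\frac\chi2\min(k,\tau-k)}\,d(S^kx,S^ky).$$
Let $B_\tau(x,r)$ be its open balls and $B_\tau(A,r)=\bigcup_{x\in A}B_\tau(x,r)$. On such a ball the sum of a Lipschitz observable along the segment varies by $O(r)$, uniformly in $\tau$.

The reversed segment starts at $x^*=IS^\tau x$. Since $S^kx^*=IS^{\tau-k}x$,
$$d_\tau(x^*,y^*)=d_\tau(x,y),\qquad \sigma_\tau(x^*)=-\sigma_\tau(x).\tag{2.1}$$
Constants $C,c>0$ may change from line to line. They never depend on $\tau$.

## 3. Time reversal and fluctuation theorem

**Theorem 1** (Finite times). *For reversible $S$ the following are equivalent.*

*(i) $\mu\sim I\mu$.*

*(ii) For every $\ell$ there is $\ell'$, and then for every $r>0$ there is $C$, such that for all $\tau\ge1$ and all Borel sets $A\subset\Omega^\ell_\tau$*
$$\int_Ae^{-\sigma_\tau}d\mu\le C\,\mu\big(\Omega^{\ell'}_\tau\cap B_\tau(A^*,r)\big).\tag{3.1}$$

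Let $P^\ell_\tau(s,\eta)=\mu(\Omega^\ell_\tau\cap\{|\sigma_\tau-s|\le\eta\})$. Taking $r$ small in (3.1) gives, for each $\eta>0$,
$$P^\ell_\tau(s,\eta)\le C\,e^{s}\,P^{\ell'}_\tau(-s,2\eta)\qquad\text{for all }\tau\ge1,\ s\in\mathbb R.\tag{3.2}$$
Both signs of $s$ are allowed, so this is the fluctuation relation with a bounded error in the exponent.

On the exponential scale the same block can be used on both sides. Let $\mathcal E_\tau(x)=\frac1\tau\sum_{k<\tau}\delta_{S^kx}$. Metrize the probabilities on $M$ by the norm dual to the Lipschitz norm. Let $\mathcal C$ be the set of ergodic $\nu\sim\mu$ with $\chi(\nu)>\chi$, and put
$$Z(\nu)=\lim_{\eta\to0}\ \sup\{h(\nu')-\lambda_+(\nu'):\ \nu'\in\mathcal C,\ \|\nu'-\nu\|<\eta\},\tag{3.3}$$
with $\sup\emptyset=-\infty$.

**Theorem 2** (Fluctuation theorem). *There is $\ell_*$ such that the following holds for every $\ell\ge\ell_*$.*

*(a) Whether or not $S$ is reversible, $Z$ is concave, and for every Borel set $U$ of probabilities*
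$$\sup_{\operatorname{int}U}Z\le\liminf_{\tau\to\infty}\tfrac1\tau\log\mu(\mathcal E_\tau\in U\,|\,\Omega^\ell_\tau)\le\limsup_{\tau\to\infty}\tfrac1\tau\log\mu(\mathcal E_\tau\in U\,|\,\Omega^\ell_\tau)\le\sup_{\overline U}Z .$$

*(b) Let $S$ be reversible, $\mu\sim I\mu$ and $\sigma_+>0$. Under the same conditional distributions, $p=\sigma_\tau/(\tau\sigma_+)$ obeys a large deviation law with rate*
$$\zeta(p)=\sup\Big\{Z(\nu):\int\sigma\,d\nu=p\,\sigma_+\Big\}.$$
*This function is concave and has maximum $\zeta(1)=0$. It is finite exactly on an interval $[-\bar p,\bar p]$ with $\bar p>1$, and there*
$$\zeta(-p)=\zeta(p)-p\,\sigma_+ .\tag{3.4}$$

**Corollary** (Surfaces). *Let $S$ be a reversible $C^\infty$ diffeomorphism of a closed surface.*

*(a) Every ergodic SRB distribution $\mu$ has $\chi(\mu)>0$. It satisfies $\mu\sim I\mu$ if and only if its support is $I$-invariant.*

*(b) Suppose that $S$ is topologically transitive and that $\limsup_k\frac1k\log\|D_xS^k\|>0$ on a set of positive area. Then $S$ has an ergodic SRB distribution satisfying (3.1) and (3.2), and also (3.4) if $\sigma_+>0$.*

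*Remarks.* (1) For a transitive Anosov map, $\Lambda_\ell=M$ when $\chi$ is small and $\ell$ is large, and $\mu\sim I\mu$ always holds. The conditioning disappears and (3.4) is Eq. (4.6.1) of [Ga].

(2) The rate does not depend on $\ell$ or $\varepsilon$. It may increase as $\chi$ decreases. Its smoothness is not asserted.

(3) Since $A$ is arbitrary, (3.1) applies to whole fluctuation patterns, as in [Ga, Sec. 4.7].

(4) Condition (i) replaces the requirement that the attracting set coincide with the repelling one [Ga, Sec. 4.3]. By (A1) below it holds as soon as $\mathcal A_\ell\cap I\mathcal A_\ell\neq\emptyset$ for some $\ell$.

(5) Several ingredients are borrowed. The pairing of segments with reversed segments is that of [GC]. The functional $h-\lambda_+$ is that of [OP, Yo], and a regularization like (3.3) occurs for interval maps in [CRT]. Shadowing and horseshoes in Pesin blocks go back to [Ka]. Counting orbits with ends in a fixed set is familiar from countable Markov shifts, applied to SRB distributions in [BO].

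## 4. SRB weights of orbit segments

Let $J_\tau(x)=|\det D_xS^\tau|_{E^u}|$. Two lemmas, proved in Appendices C and D, take the place of the Markov partition.

**Lemma 1** (Weights). *For every $\ell$ there are $\ell'$ and $r_1>0$ with the following property. For every $0<r\le r_1$ there are $C,c,\delta>0$ such that, for all $\tau\ge1$ and $x\in\Omega^\ell_\tau$:*

*(a) $\mu(B_\tau(x,r)\cap\Omega^\ell_\tau)\le C/J_\tau(x)$.*

*(b) If $x$ and $S^\tau x$ are within $\delta$ of $\mathcal A_\ell$, then*
$$\mu\{y\in B_\tau(x,r):\ S^ky\in\Lambda_{\ell'}\text{ for each }k\in[0,\tau]\text{ with }S^kx\in\Lambda_\ell\}\ge c/J_\tau(x).$$

**Lemma 2** (Related distributions). *For every $\nu\in\mathcal C$ and every $\ell$ there is $\ell_1$ with $\operatorname{supp}(\nu|_{\Lambda_\ell})\subset\mathcal A_{\ell_1}$.*

*Proof of Theorem 1.* Assume (i). Then $I\mu\in\mathcal C$, and Lemma 2 gives $I\mathcal A_\ell\subset\mathcal A_{\ell_1}$.

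Time reversal exchanges $E^s$ and $E^u$. Hence $1/J_\tau(x^*)$ is the Jacobian of $S^\tau$ on $E^s_x$. For $x\in\Omega^\ell_\tau$ the angle between the two spaces is bounded below at both ends, so
$$e^{-\sigma_\tau(x)}/J_\tau(x)\le C/J_\tau(x^*).\tag{4.1}$$

It suffices to treat small $r$. After removing a null set, all segments of $A$ have both ends in $\mathcal A_\ell$. Let $F\subset A$ be a maximal $r$-separated set for $d_\tau$. The balls $B_\tau(x,r)$, $x\in F$, cover $A$. By Lemma 1(a) and (4.1),
$$\int_Ae^{-\sigma_\tau}d\mu\le C\sum_{x\in F}\frac{e^{-\sigma_\tau(x)}}{J_\tau(x)}\le C\sum_{x\in F}\frac1{J_\tau(x^*)} .$$
The reversed segments have their ends in $\mathcal A_{\ell_1}$. By (2.1) the balls $B_\tau(x^*,r/2)$ are disjoint. Lemma 1(b) at level $\ell_1$ now gives (3.1).

Assume (ii). Take $\ell$ large and $x\in\operatorname{supp}(\mu|_{\Omega_1^\ell})$. Applying (3.1) to $A=\Omega^\ell_1\cap B_1(x,r)$ for every $r$ shows that $ISx\in\mathcal A_{\ell'}$. Also $Sx\in\mathcal A_\ell$. Thus the points of one block near $ISx$ form a set of positive measure for both $\mu$ and $I\mu$. Their local manifolds cross transversally by (A1), so (i) holds. ∎

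## 5. Large deviations

Two further lemmas, proved in Appendix E, give the lower and the upper bound.

**Lemma 3** (A fixed block suffices). *There is $\ell_*$, with $\mu(\Lambda_{\ell_*})>\frac12$, having the following property. For all $\ell$ and $r>0$ there are $N$ and $c$ such that, whenever $\tau\ge1$ and $x,S^\tau x\in\mathcal A_\ell$,*
$$\mu\big(\Omega^{\ell_*}_{\tau+2N}\cap S^{-N}B_\tau(x,r)\big)\ge c/J_\tau(x).$$

**Lemma 4** (Concatenation). *For every $\ell$ there is $C$ with the following property. If $A_1,A_2\subset\Omega^\ell_\tau$ have positive measure, there are $\nu\in\mathcal C$ and $\nu_i$ in the convex hull of $\mathcal E_\tau(A_i)$ with*
$$\Big\|\nu-\frac{\nu_1+\nu_2}2\Big\|\le\frac C\tau,\qquad h(\nu)-\lambda_+(\nu)\ge\frac{\log\mu(A_1)+\log\mu(A_2)-C}{2\tau}.$$

*Proof of Theorem 2.* Since $\mu(\Omega^\ell_\tau)\ge2\mu(\Lambda_{\ell_*})-1>0$, conditioning on $\Omega_\tau^\ell$ can be replaced by intersecting with it.

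*Lower bound.* Let $U$ be open, $\nu\in\mathcal C\cap U$, and $\eta>0$ small. By Lemma 2 some $\mathcal A_{\ell_1}$ has $\nu$-measure above $0.9$. Consider the points $x$ with
$$x,S^\tau x\in\mathcal A_{\ell_1},\qquad\|\mathcal E_\tau(x)-\nu\|<\eta,\qquad \log J_\tau(x)\le\tau(\lambda_+(\nu)+\eta).$$
For large $\tau$ they form a set of $\nu$-measure above $\frac12$.

By Katok's entropy formula [Ka, Thm. 1.1], for $r$ small and $\tau$ large at least $e^{\tau(h(\nu)-\eta)}$ Bowen balls of radius $r$ are needed to cover this set. As $d_\tau$ dominates the Bowen distance, the set contains at least that many $r$-separated points for $d_\tau$.

Apply Lemma 3 to each of them with radius $r/2$. The resulting sets are disjoint, and $\mathcal E_{\tau+2N}\in U$ on them for large $\tau$. Their total measure is at least $c\,e^{\tau(h(\nu)-\lambda_+(\nu)-2\eta)}$. By (3.3) this proves the lower bound.

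*Upper bound.* Let $V$ be the closed ball of radius $\eta$ around $\nu_0$. Apply Lemma 4 to $A_1=A_2=\Omega^\ell_\tau\cap\{\mathcal E_\tau\in V\}$ whenever this set has positive measure. It follows that
$$\limsup_\tau\tfrac1\tau\log\mu(A_1)\le\sup\{h(\nu)-\lambda_+(\nu):\nu\in\mathcal C,\ \|\nu-\nu_0\|<2\eta\}.$$
The right side tends to $Z(\nu_0)$ as $\eta\to0$. Compactness gives the bound for closed sets.

*Concavity.* Apply Lemma 4 to the events defined by small balls around two points, and use the lower bound. This shows that $Z$ is midpoint concave. Being upper semicontinuous, it is concave. Part (a) is proved.

*Symmetry.* The law for $p$ follows by contraction. Ruelle's inequality gives $Z\le0$. Pesin's formula $h(\mu)=\lambda_+(\mu)$ [LY] then gives $\zeta(1)=0$.

If $\nu\in\mathcal C$ then $I\nu\sim I\mu\sim\mu$, and the exponents of $I\nu$ are the opposites of those of $\nu$. Hence
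$$I\nu\in\mathcal C,\qquad h(I\nu)=h(\nu),\qquad\lambda_+(I\nu)=\lambda_+(\nu)+\int\sigma\,d\nu .$$
Therefore $Z(I\nu)=Z(\nu)-\int\sigma\,d\nu$ for all $\nu$. Since $\int\sigma\,d(I\nu)=-\int\sigma\,d\nu$ for invariant $\nu$, (3.4) follows. The function $Z$ is finite exactly on the closure of $\mathcal C$. So $\zeta$ is finite exactly on a compact interval $[-\bar p,\bar p]$, and $\bar p\ge1$.

*The range.* Suppose that $\bar p=1$. Then $\sigma_\tau-\tau\sigma_+\le C'$ almost everywhere on $\Omega^\ell_\tau$, for some $C'$ and all $\tau$. Otherwise Lemma 4 would give $\nu\in\mathcal C$ with $\int\sigma\,d\nu>\sigma_+$.

Let $R$ be the first return map to $\Lambda_\ell$, and let $\varphi$ be the sum of $\sigma-\sigma_+$ up to the first return. By Kac's formula $\varphi$ is integrable with zero mean. The function $u=\sup_{k\ge0}\sum_{j<k}\varphi\circ R^j$ satisfies $0\le u\le C'$ and $u\ge\varphi+u\circ R$. Integration shows that equality holds almost everywhere. Hence $\sigma_\tau-\tau\sigma_+\ge-C'$ almost everywhere on $\Omega^\ell_\tau$. This contradicts $\zeta(-1)>-\infty$. ∎

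## 6. Surfaces

Two results on $C^\infty$ surface diffeomorphisms are used.

- An ergodic distribution of positive entropy is carried by the homoclinic class of a saddle orbit, which is a compact invariant set. All ergodic distributions of positive entropy on that class are related. If the map is transitive, at most one class has positive entropy [BCS1, Thms. 1, 2].
- If $\limsup_k\frac1k\log\|D_xS^k\|>0$ on a set of positive area, there is an ergodic SRB distribution [Bu, Thm. 1].

*Proof of the Corollary.* An SRB distribution has positive entropy by Pesin's formula. Ruelle's inequality for $S^{-1}$ then shows that its second exponent is negative.

If $\operatorname{supp}\mu$ is $I$-invariant, or if $S$ is transitive, then $\mu$ and $I\mu$ are carried by the same class. So $\mu\sim I\mu$. Conversely, $\mu\sim I\mu$ gives $I\mathcal A_\ell\subset\operatorname{supp}\mu$ for all $\ell$ by Lemma 2, so the support is $I$-invariant. This proves (a). With the existence result and Theorems 1 and 2 it also proves (b). ∎

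## 7. Untimed fluctuations: an example

On the torus let
$$S_0=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad I=\begin{pmatrix}1&0\\-1&-1\end{pmatrix}.$$
In suitable linear coordinates, declared orthonormal, $S_0(u,s)=(e^\lambda u,e^{-\lambda}s)$ and $I(u,s)=(s,u)$. The point $q=(\frac1{11},\frac3{11})$ has period 5, and its orbit is disjoint from that of $Iq$.

Let $\phi$ be a smooth diffeomorphism, $C^1$-close to the identity and supported near $q$, with $\phi(q)=q$ and $\det D_q\phi\ne1$. Then
$$g=\phi\,S_0\,I\phi^{-1}I$$
is an Anosov map, is reversed by $I$, and equals $S_0$ near $0$. Its contraction $\sigma^g$ can be assumed to satisfy $\kappa=\max|\sigma^g|<\lambda/4$.

The SRB distribution $\mu$ of $g$ has full support and $\sigma_+>0$. Indeed, if $\sigma_+\le0$ then $I\mu$ would satisfy Pesin's formula and hence equal $\mu$. All periodic orbits would then have Jacobian 1 [Bo], whereas that of $q$ does not.

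Blow up the origin, replacing it by the circle of lines through it. As $g$ and $I$ are linear near $0$, they lift to $C^\infty$ diffeomorphisms $S$ and $I$ of a closed surface. Give this surface an $I$-invariant metric. The lift of $\mu$ is an SRB distribution with full support, so Theorems 1 and 2 apply.

The new area element is the old one divided by a function $\varrho$ comparable to the distance from $0$. Hence
$$\sigma_\tau(x)=\sigma^g_\tau(x)+\log\varrho(g^\tau x)-\log\varrho(x),\tag{7.1}$$
and $\sigma_+$ is unchanged, by recurrence. The Gibbs property of $\mu$ [Bo] gives, for a small fixed $a$ and all $i,j\ge0$,
$$\mu\big(|u|\le ae^{-\lambda j},\ |s|\le ae^{-\lambda i}\big)\asymp e^{-\lambda(i+j)}.$$

For a large fixed $i$, consider the set $|u|\le ae^{-2\lambda\tau}$, $ae^{-\lambda i}<|s|\le a$. Its measure is at least $ce^{-2\lambda\tau}$, and $\sigma_\tau=-\lambda\tau+O(1)$ on it.

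On the other hand, $\sigma_\tau\ge(\lambda-\eta)\tau$ forces $\varrho(x)\le Ce^{-(\lambda-\eta-\kappa)\tau}$. This event has measure at most $Ce^{-2(\lambda-\eta-\kappa)\tau}$. For $0<\eta<\lambda/6$ it follows that
$$\limsup_{\tau\to\infty}\frac1\tau\log\frac{\mu(|\sigma_\tau/\tau-\lambda|\le\eta)}{\mu(|\sigma_\tau/\tau+\lambda|\le\eta)}\le2(\eta+\kappa)<\lambda-\eta .$$
So without conditioning the fluctuation relation fails at $p=\lambda/\sigma_+$. The mechanism is the boundary term effect of [ZC]. Here it occurs although phase space is compact and $\sigma$ is smooth.

## 8. Conclusions

For timed observations, nonzero exponents and the condition $\mu\sim I\mu$ replace the Anosov property in the fluctuation theorem. The condition is also necessary for (3.1). For transitive reversible smooth surface maps, the timed relation follows from a positive exponent alone.

Flows, maps with singularities and zero exponents are not treated. In dimension above two the existence of $\mu$ remains an assumption. The example does not decide whether the untimed relation always holds for $|p|\le1$.

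## Appendix A. Facts from Pesin theory

The following hold for each block $\Lambda$ with rate $\chi$ or $3\chi/4$, with constants depending on the block. For (A1) and (A2) see [BP, Chs. 7, 8]. Fact (A3) follows from the density formula of [LY, Cor. 6.1.4], and (A4) is in [Le].

**(A1)** The splitting is unique and continuous on $\Lambda$. For $\rho\le\rho_0$, each $x\in\Lambda$ has local manifolds $W^s_\rho(x)$ and $W^u_\rho(x)$. They are graphs over the $\rho$-balls of $E^s_x$ and $E^u_x$, and are $C^1$-continuous in $x$.

For $y,y'\in W^u_{\rho_0}(x)$ and $k\ge0$,
$$d(S^{-k}y,S^{-k}y')\le Ce^{-\chi k/2}d(y,y').$$
The Jacobians of $S^{-k}$ along the manifold at $y$ and $y'$ have ratio at most $C$. Conversely, $y\in W^u_\rho(x)$ if $d(S^{-k}y,S^{-k}x)\le C^{-1}\rho e^{-\chi k/2}$ for all $k\ge0$. The same holds for $W^s$ in forward time.

If $x,y\in\Lambda$ are close, $W^u_{\rho_0}(x)$ and $W^s_{\rho_0}(y)$ cross transversally, within $Cd(x,y)$ of both points.

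**(A2)** Given $\rho$, let $x,x'\in\Lambda$ be close enough. Sliding along the manifolds $W^s_\rho(y)$, for $y\in\Lambda$ near $x$, defines a map from a subset of $W^u_\rho(x)$ into $W^u_\rho(x')$. Its Jacobian lies between $C^{-1}$ and $C$.

**(A3)** Given $x\in\Lambda$, cut the local unstable manifolds of the nearby points of $\Lambda$ to graphs over one small ball of $E^u_x$, of radius independent of $x$. These *plaques* $W$ are equal or disjoint. On their union
$$\mu=\int\varphi_W\,m_W\,\hat\mu(dW),\qquad C^{-1}\le\varphi_W\le C,$$
where $m_W$ is the area on $W$ and $\hat\mu$ has mass at most 1.

**(A4)** The distribution $\mu$ is the average of finitely many mutually singular components, say $q_0$. They are permuted cyclically by $S$, and each is mixing for $S^{q_0}$.

## Appendix B. Gluing orbit segments

Fix $\chi_0\in(\chi,\chi(\mu))$. Given $\ell$, put $K=4\ell$ and choose an integer $n_0$ with $K^2\le e^{\chi n_0/4}$.

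A *chain of level $\ell$ with jumps $\delta$* consists of points $(x_k)_{k\in\mathbb Z}$, rates $\chi_k\in\{\chi,\chi_0\}$ and a nonempty set $T\subset\mathbb Z$ of junctions, subject to three conditions.

- If $k\notin T$, then $x_k=Sx_{k-1}$ and the rates at times $k-1$ and $k$ agree.
- If $k\in T$, then $d(Sx_{k-1},x_k)\le\delta$, $Sx_{k-1}\in\Lambda_\ell(\chi_{k-1})$ and $x_k\in\Lambda_\ell(\chi_k)$.
- Any $n_0$ consecutive integers contain at most two junctions.

Rates are $\chi$ unless otherwise stated. Let $|k|_T$ be the distance from $k$ to $T$. Let $L_k$ be $L(x_k)$ computed with rate $\chi_k$, so that $1\le L_k\le\ell e^{\varepsilon|k|_T}$. For $k\le j$ put
$$n(j,k)=\#\big(T\cap(k,j]\big),\qquad w(j,k)=K^{n(j,k)}\exp\Big(-\sum_{k\le i<j}\chi_i\Big),$$
and extend both functions symmetrically. The spacing of the junctions gives
$$w(j,k)\le K^2e^{-3\chi|j-k|/4},\qquad w(j,i)\,w(i,k)\le K^4w(j,k).\tag{B.1}$$

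**Lemma 5** (Gluing). *For every $\ell$ there are $r_0,\delta_0,C$ with the following property. Each chain with jumps $\delta\le\delta_0$ has exactly one shadow, that is, one point $z$ with $d(S^kz,x_k)\le r_0e^{-\chi|k|_T/2}$ for all $k$. Moreover:*

*(a) $d(S^kz,x_k)\le C\delta e^{-\chi|k|_T/2}$.*

*(b) The orbit of $z$ has an invariant splitting. At $S^kz$, the maps $DS^{j-k}P^s$ for $j\ge k$ and $DS^{j-k}P^u$ for $j\le k$ have norm at most $4L_kw(j,k)$.*

*(c) $|\log J_1(S^kz)-\log J_1(x_k)|\le Ce^{-\chi|k|_T/4}$.*

*(d) If there are at most two junctions, then $S^iz\in\Lambda_{4K^2\ell}$ whenever all rates are $\chi$ and $x_i\in\Lambda_\ell$.*

*Proof.* The method is the Green function method for exponential dichotomies [Co].

If $k+1\notin T$, let $D_k=D_{x_k}S$. If $k+1\in T$, compose this map with
$$P^s_{x_{k+1}}\Theta P^s_{Sx_k}+P^u_{x_{k+1}}\Theta P^u_{Sx_k},$$
where $\Theta$ is parallel transport. By continuity of the splitting this factor tends to $\Theta$ uniformly as $\delta\to0$. So it and its inverse have norm at most 2.

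The maps $D_k$ preserve the splittings of the chain. Let $G_0(j,k)$ be their product from time $k$ to time $j$, applied to $P^s_{x_k}$ if $j\ge k$ and to $-P^u_{x_k}$ if $j<k$. Each junction costs at most a factor $2\ell$. Hence
$$\|G_0(j,k)\|\le L_k\,2^{-n(j,k)}w(j,k).\tag{B.2}$$

In exponential coordinates at $x_k$, an orbit solves $v_{k+1}=D_kv_k+R_k(v_k)$. The derivatives $DR_k$ are uniformly Lipschitz. Both $R_k(0)$ and $DR_k(0)$ vanish unless $k+1\in T$. In that case $|R_k(0)|\le\delta$, and $DR_k(0)\to0$ uniformly as $\delta\to0$. On the ball $|v|\le r_0e^{-\chi|k|_T/2}$ it follows that
$$\theta_k:=L_{k+1}\sup\|DR_k\|\le\theta\,e^{-(\chi/2-\varepsilon)|k|_T},\tag{B.3}$$
where $\theta\to0$ as $r_0,\delta_0\to0$.

By (B.1) and (B.2), the equation $v_{k+1}=D_kv_k$ has no nonzero bounded solution. So a bounded sequence is an orbit exactly when
$$v_j=\sum_iG_0(j,i+1)R_i(v_i).$$
Use the norm $\sup_ke^{\chi|k|_T/2}|v_k|$ and the inequality $|j|_T\le|i|_T+|i-j|$. On the ball of radius $r_0$ the right side has Lipschitz constant at most $C\theta$. Its value at $0$ has norm at most $C\delta$. The contraction principle gives existence, uniqueness and (a).

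The derivative along the shadow is $D_k+B_k$, with $B_k=DR_k(v_k)$. For fixed $k$ consider the equation
$$G(j,k)=G_0(j,k)+\sum_iG_0(j,i+1)B_iG(i,k).\tag{B.4}$$
In the norm $\sup_j\|G(j,k)\|/w(j,k)$, the operator on the right has norm at most
$$C\sup_j\sum_i\theta_i2^{-n(j,i+1)}\le C\theta .$$
This uses (B.1), and the fact that by (B.3) the $\theta_i$ sum to at most $C\theta$ over each interval free of junctions. For small $\theta$, (B.4) therefore has a solution with $\|G(j,k)\|\le2L_kw(j,k)$.

This solution satisfies $G(j+1,k)=(D_j+B_j)G(j,k)+\delta_{j+1,k}$. So every vector $v$ is the sum of $G(k,k)v$, which decays forward, and $v-G(k,k)v$, which decays backward. A solution bounded in both directions satisfies the homogeneous form of (B.4), which is a contraction in the supremum norm, and hence vanishes.

The vectors with bounded forward orbit and those with bounded backward orbit thus form an invariant splitting, with $P^s=G(k,k)$. This proves (b). The constant 4 absorbs the bound $\|P^u\|\le3L_k$ and the distortion of the coordinates.

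By (B.4) with $j=k$,
$$\|G(k,k)-P^s_{x_k}\|\le2L_k\sum_i\theta_iw(k,i+1)w(i,k)\le C\theta e^{-(\chi/2-2\varepsilon)|k|_T}.$$
The logarithm of the Jacobian on a subspace is Lipschitz on the Grassmann bundle. With (a) and $\varepsilon\le\chi/8$, this gives (c).

For (d), note that $L_k\le\ell e^{\varepsilon|k-i|}$ for all $k$. If no junction separates $k$ from $i$, this holds because $x_i\in\Lambda_\ell$. Otherwise it holds because $|k|_T\le|k-i|$. Now apply (b). ∎

## Appendix C. Proof of Lemma 1

Take $\ell'=4K^2\ell$ and $r_1$ small.

**(a)** Let $E=B_\tau(x,r)\cap\Omega^\ell_\tau$ and $y\in E$. Consider the chain made of the past of $y$, the segment of $x$ and the future of $S^\tau y$. Its shadow is $y$, by uniqueness. Lemma 5(c) gives $J_\tau(y)\ge cJ_\tau(x)$.

Let $y,y'\in E$ lie on the same plaque $W$, and let $S^\tau z$ be the crossing point of $W^u_{\rho_0}(S^\tau y)$ and $W^s_{\rho_0}(S^\tau y')$. Regard the orbit of $y'$ as a chain with $T=\{0,\tau\}$. Then
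$$d(S^kz,S^ky')\le Cre^{-\chi|k|_T/2}\qquad\text{for all }k.$$
For $k\ge\tau$ this is (A1). For $k\le\tau$, compare both points with $S^ky$, using (A1) and the definition of $d_\tau$. By uniqueness $z=y'$.

Thus $E\cap W\subset S^{-\tau}W^u_{\rho_0}(S^\tau y)$. By (A1) this set has area at most $C/J_\tau(y)$. Integration over the plaques, using (A3), proves (a).

**(b)** Choose $\rho\ll r$ and then $\delta\ll\rho$. By compactness of $\mathcal A_\ell$, the sets
$$Y=\Lambda_\ell\cap B(x,2\delta),\qquad Y'=\Lambda_\ell\cap B(S^\tau x,2\delta)$$
have measure at least $c=c(\delta)>0$. By (A3), the plaques meeting $Y$ have $\hat\mu$-measure at least $c$. Also, some plaque meets $Y'$ in a set $H$ of area at least $c$.

Fix $y\in Y$, and let $z$ be the crossing point of $W^u_{\rho_0}(y)$ and $W^s_{\rho_0}(x)$. It is the shadow of the chain made of the past of $y$ and the future of $x$. By Lemma 5,
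$$S^\tau z\in\Lambda_{\ell'},\qquad d(S^\tau z,S^\tau x)\le C\delta,\qquad J_\tau(z)\le CJ_\tau(x).$$
By (A2) for $\Lambda_{\ell'}$, the manifolds $W^s_\rho(y')$, $y'\in H$, cut out on $W^u_\rho(S^\tau z)$ a set $H_y$ of area at least $c$. By (A1), $S^{-\tau}H_y$ lies in the plaque of $y$ and has area at least $c/J_\tau(x)$.

Each point of $S^{-\tau}H_y$ follows, within $C\rho e^{-\chi|k|_T/2}$, a chain made of the past of $y$, the segment of $x$ and the future of some $y'\in H$. It is therefore the shadow of that chain. By the choice of $\rho$ and Lemma 5(d), it belongs to the set in (b). Integration over the plaques meeting $Y$ ends the proof. ∎

## Appendix D. Proof of Lemma 2

Call a point *typical* for an ergodic distribution if it lies in a block, and if its forward and backward orbits visit infinitely often each set of positive measure among the $\mathcal A_m$ and the $\Lambda_m\cap V$. Here $m$ is an integer and $V$ belongs to a countable base. Almost every point is typical, both for $\mu$ and for $\nu$.

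*Step 1: heteroclinic orbits.* Let $x$ be $\mu$-typical, $y$ be $\nu$-typical, and $a$ a transversal intersection point of $W^u(x)$ and $W^s(y)$. For the splitting given by the two tangent spaces we claim that
$$L(S^ka)\le CL(S^ky)\quad(k\ge0),\qquad L(S^ka)\le CL(S^kx)\quad(k\le0).\tag{D.1}$$

For $k\ge0$ one has $d(S^ka,S^ky)\le Ce^{-\chi k/2}$. In coordinates along the orbit of $y$, the derivative along the orbit of $a$ is $D_k+B_k$ for $k\ge k_0$. The sum $\sum_{k\ge k_0}L(S^{k+1}y)\|B_k\|$ is small if $k_0$ is large. Put $B_k=0$ for $k<k_0$, and solve (B.4) with $w(j,k)=e^{-\chi|j-k|}$. This gives a splitting with rate $\chi$ and constants $CL(S^ky)$.

At time $k_0$ its stable space contains the tangent space to the stable manifold. The dimensions agree, so the two spaces coincide. The tangent space to the unstable manifold is a complement, hence the graph of a linear map $Q:E^u\to E^s$.

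Let $\Phi$ denote the linearized evolution. Changing to this complement adds to $G(j,k)$, for $j,k\ge k_0$, the term $-\Phi(j,k_0)Q\,\Phi(k_0,k)P^u$. Its norm is at most
$$Ce^{-\chi(j-k_0)}L(S^ky)e^{-\chi(k-k_0)}\le CL(S^ky)e^{-\chi|j-k|}.$$
The same argument applies in the past. The finitely many intermediate times cost a constant. The bounds for $j,k$ on opposite sides follow by multiplication. This proves (D.1).

*Step 2: an excursion.* Since $\nu\sim\mu$, fix such a point $a$. Fix also a transversal intersection point $a'$ of $W^u(y')$ and $W^s(x')$, with $y'$ typical for $\nu$ and $x'$ typical for $\mu$. Enlarge $\ell$ to an integer such that $x,x',y,y'\in\Lambda_\ell$ and $\mu(\Lambda_\ell)>0$.

By (D.1) there is $\ell_2$ such that $S^ka\in\Lambda_{\ell_2}$ whenever $k\ge0$ and $S^ky\in\Lambda_\ell$, and whenever $k\le0$ and $S^kx\in\Lambda_\ell$. The analogous statement holds for $a'$.

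Let $\xi\in\operatorname{supp}(\nu|_{\Lambda_\ell})$ and let $\delta$ be small. By typicality there are $i,j>0$ such that $S^ia$ and $S^{-j}a'$ lie in $\Lambda_{\ell_2}\cap B(\xi,\delta)$. Let $z$ be the shadow of the past of $S^ia$ followed by the future of $S^{-j}a'$. By Lemma 5, $d(z,\xi)\le C\delta$ and $z\in\Lambda_{\ell_3}$, where $\ell_3\ge\ell$ depends only on $\ell_2$.

The orbit of $z$ is asymptotic to that of $x$ in the past and to that of $x'$ in the future. At suitable negative and positive times it is therefore in $\Lambda_{\ell_3}$ and arbitrarily close to $\mathcal A_\ell$. Apply Lemma 1(b), at level $\ell_3$, to the segment between two such times, and use the invariance of $\mu$. It gives
$$\mu(\Lambda_{\ell_1}\cap B(z,r))>0\qquad\text{for all }r>0,$$
with $\ell_1$ depending only on $\ell_3$. Letting $\delta\to0$ shows that $\xi\in\mathcal A_{\ell_1}$. ∎

## Appendix E. Proofs of Lemmas 3 and 4

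Choose $\ell_0$ so that $\Gamma=\Lambda_{\ell_0}(\chi_0)\cap\mathcal A_{\ell_0}$ has measure above $1-1/(2q_0)$. For every $m$, the set $\Gamma_m=\Gamma\cap S^{-m}\Gamma$ then has positive measure for each component in (A4).

It suffices to treat $\ell\ge\ell_0$. Given $\delta$, cover $\mathcal A_\ell$ by finitely many open balls of radius $\delta/2$ centered in it. Their intersections with $\Lambda_\ell$, called *cells*, have positive measure.

*Proof of Lemma 3.* The idea is to add, at both ends, stretches with the better rate $\chi_0$. These absorb the constants produced by the junctions.

Assume $r$ small, and choose $m$ with
$$K^4\ell\le e^{\min(\varepsilon,\,\chi_0-\chi)\,m/3}.\tag{E.1}$$
Take $\delta$ small. By (A4) there is $b\ge n_0$ such that every cell meets both $S^{m+b}\Gamma_m$ and $S^{-b}\Gamma_m$. Put $N=m+b$ and $t=\tau+2N$.

Choose $\gamma\in\Gamma_m$ with $S^N\gamma$ in a cell containing $x$. Choose $y$ in a cell containing $S^\tau x$, with $S^by\in\Gamma_m$. Form the chain that follows $\gamma$ until time $N$, then $x$ for $\tau$ steps, and then $y$. Give it the junctions $m,\ N,\ N+\tau,\ t-m$. Give it the better rate before time $m$ and from time $t-m$ on. Let $z$ be its shadow.

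Let $k\le2m/3$. To cross a junction starting from $k$ one must make at least $m/3$ steps with the better rate. By Lemma 5(b) and (E.1),
$$L(S^kz)\le4L_k\le4\ell_0e^{\varepsilon|k|}.$$
If instead $k>2m/3$, then $|k-m|\le k-m/3$, and so
$$L(S^kz)\le4K^4\ell e^{\varepsilon|k-m|}\le4e^{\varepsilon k}.$$
Thus $z\in\Lambda_{4\ell_0}$. By the symmetric argument, $S^tz\in\Lambda_{4\ell_0}$.

Both points are within $C\delta$ of $\mathcal A_{\ell_0}$. For small $\delta$, Lemma 5(a,c) gives
$$B_t(z,r/2)\subset S^{-N}B_\tau(x,r),\qquad J_t(z)\le CJ_\tau(x).$$
Apply Lemma 1(b) to $z$ at level $4\ell_0$. The level $\ell'$ that it provides depends only on $\ell_0$, and is the required $\ell_*$. ∎

*Proof of Lemma 4.* Let $r=r_1$ and take $\delta\ll r$. At the cost of a constant factor in $\mu(A_i)$, assume that all segments of $A_i$ start in one cell and end in one cell. Let $F_i\subset A_i$ be a maximal $r$-separated set. By Lemma 1(a),
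$$Z_i:=\sum_{x\in F_i}J_\tau(x)^{-1}\ge c\,\mu(A_i).$$

Choose $m\ge n_0$ with $K^6<e^{(\chi_0-\chi)m}$, and choose $\gamma\in\Gamma_m$. By ergodicity, any cell is joined to any other by an orbit segment of length between $n_0$ and a constant. Using three fixed connections of this kind, join cyclically:

- a segment from $F_1$;
- a segment from $F_2$;
- the segment of length $m$ starting at $\gamma$, with the better rate.

One cycle has six junctions and length $t$, with $2\tau\le t\le2\tau+C$. Each sequence $\omega\in(F_1\times F_2)^{\mathbb Z}$ defines a chain of successive cycles, with shadow $\pi(\omega)$.

By uniqueness of shadows, $\pi$ is continuous and intertwines the shift with $S^t$. By separation and Lemma 5(a), it is injective. Give the letters $x\in F_i$ independent probabilities $p_i(x)=1/(Z_iJ_\tau(x))$. Let $\nu$ be the image of this Bernoulli distribution under $\pi$, averaged over $t$ iterates of $S$. Then $\nu$ is ergodic and
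$$t\,h(\nu)=-\sum_{i}\sum_{x\in F_i}p_i(x)\log p_i(x).$$

The weight $w$ of one cycle is $K^6e^{-(\chi_0-\chi)m}e^{-\chi t}<e^{-\chi t}$. By Lemma 5(b), $\chi(\nu)>\chi$.

By (B.1), all the points $\pi(\omega)$ lie in $\Lambda_{4K^2\ell}(3\chi/4)$. This block contains $\Lambda_\ell$ and does not depend on $\delta$. The points also lie within $C\delta$ of a single cell. For small $\delta$, (A1) gives $\nu\sim\mu$. Hence $\nu\in\mathcal C$.

By Lemma 5(c),
$$t\,\lambda_+(\nu)\le\sum_i\sum_{x\in F_i}p_i(x)\log J_\tau(x)+C .$$
Therefore
$$t\big(h(\nu)-\lambda_+(\nu)\big)\ge\log Z_1+\log Z_2-C\ge\log\mu(A_1)+\log\mu(A_2)-C .$$
The last expression is negative and $t\ge2\tau$, so the second inequality of the lemma follows. The first follows from Lemma 5(a), with $\nu_i=\sum_{x\in F_i}p_i(x)\mathcal E_\tau(x)$. ∎
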